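\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbf R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bo}{\overline{\omega}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Deg}{Deg}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short determination of the derivations of\\
the Lie algebras of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski and Poncin classified the derivations of three Lie algebras attached to a smooth manifold $M$: the algebra $\cD(M)$ of differential operators, the algebra $\cD^1(M)$ of first-order operators, and the Poisson algebra $\cS(M)$ of symbols. We give a short global proof of their result, which needs no locality theorem, no gluing of local corrections and no cohomological input. It rests on one lemma about the vector fields that vanish at a point and, for $\cD(M)$, on one identity valid in every associative algebra. The description of the integrable derivations is recovered as well.
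\end{abstract}

\section{Introduction}

Since Shanks and Pursell \cite{SP} recovered a manifold from its compactly supported vector fields, much work has gone into the isomorphisms and derivations of geometric Lie algebras. For derivations the model result is due to Takens \cite{Ta}: smooth vector fields admit only inner ones. Analytic vector fields were treated in \cite{Gr2}, and the Poisson algebra of a symplectic manifold in \cite{ALD}. For polynomials on the symplectic plane, Wollenberg \cite{Wo} found an outer derivation with no counterpart in the Weyl algebra.

Having computed the automorphisms of $\cD^1(M)$, $\cS(M)$ and $\cD(M)$ in \cite{GP1}, Grabowski and Poncin determined their derivations in \cite{GP2} (Theorems \ref{t1}--\ref{t3} below). Their argument, surveyed in \cite{GP3}, is the simplest one we know. It shows that derivations are local, using earlier results on decompositions into commutators, and then constructs a correcting operator chart by chart. It next invokes the structure of the centralizer of $\ad C^\infty(M)$ from \cite{GP1} and the first cohomology of vector fields with values in functions \cite{DWL,Fu}. The case of $\cD(M)$ is finally deduced from that of $\cS(M)$ by a computation with lower order terms.

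We prove the same theorems in the same generality, with no continuity assumption on derivations and no compactness or orientability assumption on $M$. Two elementary facts do the work. The first, Lemma \ref{key}, writes certain tensor fields as sums of brackets with vector fields vanishing at a given point. It takes the place of locality, of the centralizer theorem and of the cohomological input. The second is the identity
\[
4\ad(f^3)\ad(f)-3\ad(f^2)^2=\ad(f)^4,
\]
which removes the lower order computation and makes $\cD(M)$ independent of $\cS(M)$. Apart from the standard symbol calculus, the classification uses only Whitney's embedding theorem and Hadamard's lemma.

Several ideas are borrowed. From \cite{GP2} we keep the order of the reductions, the use of an embedding to bound orders, and two steps of Proposition \ref{rigid}: the test on squares of vector fields and the reduction to equivariant maps. Isotropy subalgebras and identities for $[X,fY]-[fX,Y]$ are classical tools, see \cite{Am,Gr1}, and Skryabin \cite{Sk} has computed first cohomology groups of Lie algebras of derivations by algebraic methods. Restricting a cocycle to the isotropy subalgebra and using the weights of an Euler field are standard in Gelfand--Fuks theory \cite{Fu}. The displayed identity is an obstruction in the spirit of the no-go theorems \cite{Gro,GG}; we have not seen it used for this purpose.

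\section{Notations and preliminaries}

The manifold $M$ is smooth, Hausdorff, second countable and connected, of dimension $n\ge1$. We put $\cA=C^\infty(M)$ and write $\cX$ for the vector fields. The algebra $\cD=\cD(M)$ is filtered by the spaces $\cD^k$ of operators of order at most $k$. The algebra $\cS=\cS(M)=\bigoplus_k\cS_k$ consists of the smooth functions on $T^*M$ that are polynomial on the fibers, so $\cS_0=\cA$ and $\cS_1=\cX$. Its Poisson bracket is normalized by $\{X,f\}=Xf$.

The letter $\cP$ stands for any of $\cD^1$, $\cS$, $\cD$, with bracket $[\cdot,\cdot]$. We write $\cP^k$ for the elements of order (or degree) at most $k$. Thus $\cP^{-1}=0$, $\cP^0=\cA$ and $\cP^1=\cA\oplus\cX$. The symbol $\sigma_k:\cP^k\to\cS_k$ has kernel $\cP^{k-1}$, is onto if $\cP\ne\cD^1$, and carries $[\cdot,\cdot]$ to $\{\cdot,\cdot\}$.

For $R\in\cP^k$, $k\geq1$, the function
\[
R\langle g_1,\dots,g_k\rangle=[\dots[[R,g_1],g_2],\dots,g_k]\qquad(g_i\in\cA)
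\]
is the value on $dg_1,\dots,dg_k$ of the symmetric tensor obtained by polarizing $\sigma_kR$. Since derivations of $\cA$ are vector fields, this gives two familiar facts.
\begin{itemize}
\item[(A)] An element $R\in\cP^k$ lies in $\cP^{k-1}$ if and only if $R\langle g_1,\dots,g_k\rangle$ vanishes identically. Hence, for $R\in\cP$ and $k\ge0$, the inclusion $[R,\cA]\subset\cP^{k-1}$ implies $R\in\cP^k$.
\item[(B)] If $\cP\neq\cD^1$, every symmetric map $\cA^k\to\cA$ that is a derivation in each argument equals $R\langle\,\cdot\,\rangle$ for some $R\in\cP^k$.
\end{itemize}

We fix a positive density $\eta$ and define the divergence by $L_X\eta=(\dv X)\eta$. Then
\[
\dv(fX)=f\dv X+Xf,\qquad \dv[X,Z]=X\dv Z-Z\dv X.
\]
A closed $1$-form $\omega$ defines a derivation $\bo$ of $\cP$: on an open set where $\omega=dh$, put $\bo(R)=[R,h]$. It lowers the order and satisfies $\bo(f)=0$, $\bo(X)=\omega(X)$ and $\overline{dh}=-\ad h$. On $\cS$ it is the vertical lift of $\omega$. The algebra $\cS$ also has the derivation $\Deg$, equal to $k-1$ on $\cS_k$.

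\section{Isotropy and weight}

\begin{lem}\label{frame}
There are finitely many $u_s\in\cA$ and $Z_s\in\cX$ such that
\begin{equation}\label{euler}
\sum_sZ_s(u_s)=n,\qquad \sum_sZ_s\cdot\{S,u_s\}=kS\quad(S\in\cS_k).
\end{equation}
\end{lem}

\begin{proof}
By Whitney's theorem, $M$ embeds in some $\R^m$. Let $u_s$ be the coordinate functions and $Z_s$ their gradients for the induced metric $\sum_sdu_s\otimes du_s$. Then $\sum_sZ_s\otimes du_s$ is the identity of $TM$, and its trace gives the first formula. As $\{S,u_s\}$ is the derivative of $S$ along the fiber in the direction $du_s$, the second is Euler's identity for homogeneous polynomials.
\end{proof}

For $x\in M$, let $\fm_x\subset\cA$ be the ideal of functions vanishing at $x$. By Hadamard's lemma, $\fm_x^j\cS_k$ consists of the tensor fields whose derivatives of order $<j$ vanish at $x$. In particular, $\fg_x=\fm_x\cX$ is the Lie algebra of vector fields vanishing at $x$. An \emph{Euler field at $x$} is any $E\in\fg_x$ that equals $\sum_iy^i\partial_{y^i}$ near $x$, in coordinates centered at $x$. Brackets of subspaces denote linear spans.

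\begin{lem}\label{key}
Let $V=\fm_x^j\cS_k$, with $j,k\ge0$. Then $\fm_xV\subset\{\fg_x,V\}$, and even $V\subset\{\fg_x,V\}$ if $j\ne k$.
\end{lem}

\begin{proof}
The Leibniz rule gives $\{Z,uS\}-\{uZ,S\}=Z(u)S+Z\cdot\{S,u\}$. Take $h\in\fm_x$ and $S\in V$, substitute $Z=hZ_s$ and $u=u_s$, and sum. By (\ref{euler}),
\[
\sum_s\bigl(\{hZ_s,u_sS\}-\{hu_sZ_s,S\}\bigr)=(n+k)\,hS .
\]
This proves the first inclusion. For an Euler field $E$ at $x$, Taylor's formula shows that $\{E,S\}-(j-k)S\in\fm_xV$, and the second inclusion follows.
\end{proof}

We shall use the cases $(j,k)=(2,0)$, $(1,1)$ and $(0,k)$:
\begin{equation}\label{three}
\fm_x^2\subset[\fg_x,\fm_x^2],\qquad
\fm_x^2\cX\subset[\fg_x,\fg_x],\qquad
\cS_k=\{\fg_x,\cS_k\}\quad(k\ge1).
\end{equation}

\section{Corrections by inner derivations}

\begin{prop}\label{filt}
For every derivation $C$ of $\cP$ there is $Q\in\cP$ such that $C-\ad Q$ maps $\cA$ into $\cA$.
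\end{prop}

\begin{proof}
Applying $C$ to $[f,g]=0$ gives
\begin{equation}\label{sym}
[Cf,g]=[Cg,f]\qquad(f,g\in\cA).
\end{equation}
Choose $d\ge0$ with $Cu_s\in\cP^d$ for all $s$. Then $[Cg,u_s]\in\cP^{d-1}$ for every $g\in\cA$. If $Cg\in\cP^k$ with $k>d$, it follows that $\{\sigma_kCg,u_s\}=0$, so $\sigma_kCg=0$ by (\ref{euler}). Hence $C\cA\subset\cP^d$.

Suppose $d\ge1$ and put
\[
B(g_0,\dots,g_d)=(Cg_0)\langle g_1,\dots,g_d\rangle .
\]
By (\ref{sym}) this is symmetric in all its arguments. It is a derivation in the last one, hence in each. If $\cP\ne\cD^1$, fact (B) provides $R\in\cP^{d+1}$ with $B=R\langle\,\cdot\,\rangle$. By (A), $C-\ad R$ maps $\cA$ into $\cP^{d-1}$, and we conclude by induction on $d$.

If $\cP=\cD^1$, we may take $d=1$. Let $E$ be an Euler field at $x$. We have $[E,Cf]=C(Ef)-[CE,f]$ with $[CE,f]\in\cA$, so the Jacobi identity gives
\[
E\bigl(B(f,g)\bigr)=B(Ef,g)+B(f,Eg).
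\]
At $x$ the left side vanishes. The right side equals $2B(f,g)(x)$, because $B$ is a tensor and $E$ does not change the differential of a function at $x$. Thus $B=0$, and $Q=0$ will do.
\end{proof}

\begin{prop}\label{scal}
For every derivation $C$ of $\cP$ there are $Q\in\cP$ and $\kappa\in\R$ such that $(C-\ad Q)f=\kappa f$ for all $f\in\cA$.
\end{prop}

\begin{proof}
We may assume $C\cA\subset\cA$. For $X\in\cX$ and $f\in\cA$,
\begin{equation}\label{Xf}
C(Xf)=[CX,f]+X(Cf).
\end{equation}
Taking $f=1$ shows that $\kappa=C1$ is constant. By (A), equation (\ref{Xf}) also shows that $CX\in\cP^1$, so $[CX,\cdot\,]$ acts on $\cA$ as a vector field. Therefore the right side of (\ref{Xf}) vanishes at $x$ when $X\in\fg_x$ and $f\in\fm_x^2$. By (\ref{three}), $C\fm_x^2\subset\fm_x$.

The map $Y=C|_\cA-\kappa\,\mathrm{id}$ thus kills constants and sends $\fm_x^2$ into $\fm_x$ for every $x$. Applying it to $(f-f(x))(g-g(x))$ gives the Leibniz rule at $x$. So $Y$ is a vector field, and we take $Q=Y$.
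\end{proof}

\section{The derivations of the Lie algebra $\cD^1(M)$}

The next statement holds for all three algebras. Its proof recovers the description \cite{DWL,Fu} of the $1$-cocycles of $\cX$ with values in $\cA$.

\begin{prop}\label{coc}
If a derivation $C$ of $\cP$ is a scalar on $\cA$, there are $\lambda\in\R$ and a closed $1$-form $\omega$ such that $CX=\lambda\dv X+\omega(X)$ for all $X\in\cX$.
\end{prop}

\begin{proof}
Equation (\ref{Xf}) now reads $[CX,f]=0$. So $C\cX\subset\cA$, and
\begin{equation}\label{cocycle}
C[X,Z]=X(CZ)-Z(CX)\qquad(X,Z\in\cX).
\end{equation}
The linear form $X\mapsto(CX)(x)$ therefore kills $[\fg_x,\fg_x]$, which contains $\fm_x^2\cX$ by (\ref{three}). On $\fg_x$ it descends to a linear form on $\fg_x/\fm_x^2\cX\simeq\mathfrak{gl}(n,\R)$ that kills commutators, that is, to a multiple of the trace. Hence there is a number $\lambda(x)$ with
\[
(CX)(x)=\lambda(x)(\dv X)(x)\qquad(X\in\fg_x).
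\]
Applying this to $(f-f(x))X$, for arbitrary $f$ and $X$, we get
\[
C(fX)-f\,CX=\lambda\cdot Xf.
\]
So the function $\lambda$ is smooth, and $\omega=C|_\cX-\lambda\dv$ is $\cA$-linear, i.e.\ a $1$-form. Equation (\ref{cocycle}) becomes
\[
d\omega(X,Z)+(X\lambda)\dv Z-(Z\lambda)\dv X=0 .
\]
If $Z$ is an Euler field at $x$, this gives $n\,(X\lambda)(x)=0$. Thus $\lambda$ is constant, and then $d\omega=0$.
\end{proof}

\begin{theo}\label{t1}
The derivations of $\cD^1(M)$ are exactly the maps
\[
X+f\longmapsto[Y,X+f]+\kappa f+\lambda\dv X+\omega(X),
\]
with $Y\in\cX$, $\kappa,\lambda\in\R$ and $\omega$ a closed $1$-form. Different quadruples $(Y,\kappa,\lambda,\omega)$ give different derivations.
\end{theo}

\begin{cor}
$H^1(\cD^1(M),\cD^1(M))\simeq\R^2\oplus H^1_{\rm DR}(M)$.
\end{cor}

\begin{proof}
Each of the four terms is a derivation, since $\cA$ is an abelian ideal and both $\dv$ and $\omega$ satisfy (\ref{cocycle}). The inner derivation $\ad(Y+h)$ corresponds to $(Y,0,0,-dh)$. By Propositions \ref{scal} and \ref{coc}, every derivation therefore has the stated form.

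If the map is zero, its value on $1$ gives $\kappa=0$, and its values on $\cA$ give $Y=0$. As $\dv$ is not $\cA$-linear, we get $\lambda=0$ and then $\omega=0$. The corollary follows from the list of inner derivations.
\end{proof}

\section{The derivations of the Lie algebra $\cS(M)$}

\begin{prop}\label{rigid}
Let $\cP$ be $\cS$ or $\cD$. A derivation $C$ of $\cP$ that vanishes on $\cA$ equals $\bo$ for a closed $1$-form $\omega$.
\end{prop}

\begin{proof}
By Proposition \ref{coc}, after subtracting some $\bo$ we may assume $CX=\lambda\dv X$ on $\cX$. We must show that $C=0$. Note that
\begin{equation}\label{comm}
[CR,f]=C[R,f]\qquad(R\in\cP,\ f\in\cA).
\end{equation}
In both algebras $[X^2,f]\equiv2(Xf)X$ modulo $\cA$, so
\[
[C(X^2),f]=2\lambda\bigl(X(Xf)+(Xf)\dv X\bigr).
\]
By (A), $C(X^2)\in\cP^1$, so the left side is a derivation in $f$. Evaluating at $x$ for $f=g^2$, $g\in\fm_x$, we get $4\lambda\,(Xg)(x)^2=0$. Hence $\lambda=0$, and $C$ vanishes on $\cP^1$.

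Assume that $C$ vanishes on $\cP^{k-1}$, $k\ge2$. By (\ref{comm}) it maps $\cP^k$ into $\cA$, and so induces a map $c:\cS_k\to\cA$. Since $C\cX=0$, we have $c\{X,S\}=X(cS)$, which vanishes at $x$ if $X\in\fg_x$. By (\ref{three}), every value of $c$ vanishes at every point. Thus $C$ vanishes on $\cP^k$, and $C=0$ by induction.
\end{proof}

\begin{theo}\label{t2}
The derivations of $\cS(M)$ are exactly the maps
\[
\ad Q+\kappa\Deg+\bo,
\]
with $Q\in\cS$, $\kappa\in\R$ and $\omega$ a closed $1$-form. The derivation determines $\kappa$, and it determines $(Q,\omega)$ up to the changes $(Q+h,\omega+dh)$, $h\in\cA$. Exactly one of these pairs has $Q=0$ on the zero section.
\end{theo}

\begin{cor}
$H^1(\cS(M),\cS(M))\simeq\R\oplus H^1_{\rm DR}(M)$.
\end{cor}

\begin{proof}
These maps are derivations. Conversely, since $\Deg=-1$ on $\cA$, Proposition \ref{scal} shows that any derivation agrees on $\cA$ with some $\ad Q+\kappa\Deg$. By Proposition \ref{rigid}, the difference is some $\bo$.

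Suppose $\ad Q+\kappa\Deg+\bo=0$. Evaluating on $1$, on $\cA$ and on $\cX$ gives in turn $\kappa=0$, $Q=h\in\cA$ and $\omega=dh$. As $\ad h+\overline{dh}=0$, this proves the uniqueness statement. It also shows that a derivation is inner precisely when $\kappa=0$ and $\omega$ is exact.
\end{proof}

\section{The derivations of the Lie algebra $\cD(M)$}

\begin{lem}\label{nogo}
If a derivation $C$ of $\cD$ equals the scalar $\kappa$ on $\cA$, then $\kappa=0$.
\end{lem}

\begin{proof}
Let $\ell$ and $r$ be left and right multiplication by $f\in\cA$, and put $a_i=\ad(f^i)=\ell^i-r^i$. Since $\ell$ and $r$ commute,
\[
4a_3a_1-3a_2^2=(\ell-r)^2\bigl(4(\ell^2+\ell r+r^2)-3(\ell+r)^2\bigr)=a_1^4 .
\]
Now take the commutator with $C$ in $\operatorname{End}\cD$. We have $[C,a_i]=\ad C(f^i)=\kappa a_i$, so the left side is multiplied by $2\kappa$ and the right side by $4\kappa$. Hence $\kappa a_1^4=0$. But $a_1^4(X^4)=24\,(Xf)^4$ is nonzero for suitable $X$ and $f$.
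\end{proof}

\begin{theo}\label{t3}
The derivations of $\cD(M)$ are exactly the maps
\[
\ad Q+\bo,
\]
with $Q\in\cD$ and $\omega$ a closed $1$-form. The derivation determines $(Q,\omega)$ up to the changes $(Q+h,\omega+dh)$, $h\in\cA$. Exactly one of these pairs has $Q(1)=0$.
\end{theo}

\begin{cor}
$H^1(\cD(M),\cD(M))\simeq H^1_{\rm DR}(M)$.
\end{cor}

\begin{proof}
These maps are derivations. Conversely, by Proposition \ref{scal} and Lemma \ref{nogo}, any derivation agrees on $\cA$ with some $\ad Q$. By Proposition \ref{rigid}, the difference is some $\bo$. If $\ad Q+\bo=0$, evaluating on $\cA$ and on $\cX$ gives $Q=h\in\cA$ and $\omega=dh$. The remaining assertions follow as for $\cS$.
\end{proof}

\noindent\textbf{Remark.} In $\cS$ one has $\ad(f^i)=if^{i-1}\ad f$, and the corresponding relation is $4a_3a_1-3a_2^2=0$. Being homogeneous, it puts no constraint on $\kappa$. The extra term $a_1^4$ is what prevents $\Deg$ from having a quantum analogue.

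\section{Integrability of derivations}

The classification is now complete. We add a short deduction of the remaining result of \cite{GP2}, which was obtained there from the full list of automorphisms. We quote only the following fact \cite[Section 3]{GP1}: if $R\in\cP$ and each $f\in\cA$ is killed by some power of $\ad R$, then $R\in\cA$.

A one-parameter group $\Phi_t$ of automorphisms of $\cP$ is \emph{smooth} if $(\Phi_tR)(f)$ is smooth on $\R\times M$ for all $R$ and $f$; for $\cS$, if $\Phi_tR$ is smooth on $\R\times T^*M$. A derivation is \emph{integrable} if it is the pointwise derivative at $t=0$ of such a group.

Write a derivation in its unique normalized form $C=\ad Q+K+N$, with $Q=Y$ for $\cD^1$. Here $K$ is the term containing $\kappa$ (zero for $\cD$). The term $N$ is $\bo$ for $\cS$ and $\cD$, and $X+f\mapsto\lambda\dv X+\omega(X)$ for $\cD^1$.

\begin{theo}
The derivation $C$ is integrable if and only if $Q$ is a complete vector field. If $\varphi_t$ is the flow of $Q$ and $U_t=\varphi_t^*\,e^{tK}$, the group generated by $C$ is
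\[
\Phi_t=\exp\Bigl(\int_0^tU_sNU_{-s}\,ds\Bigr)\,U_t .
\]
\end{theo}

\begin{proof}
Let $C$ generate $\Phi_t$. By the quoted fact, $\cA$ is the set of elements whose adjoint action is locally nilpotent. So $\Phi_t$ preserves $\cA$ and, by (A), the filtration. Hence $C\cA\subset\cA$, which gives $Q\in\cP^1$, and $Q\in\cX$ by the normalization.

By the group law, $W_t=\Phi_tR$ solves $\dot W=CW$. For $R=f\in\cA$ this is the transport equation $\dot W=QW+aW$, with $a=C1$. Along an integral curve $\gamma$ of $Q$ it gives
\[
f(\gamma(t))=e^{-at}(\Phi_tf)(\gamma(0)).
\]
Taking $f$ proper, we see that $\gamma$ stays in a compact set for bounded times. Thus $Q$ is complete.

The group is unique. Indeed, if $W_t\in\cP^k$ solves $\dot W=CW$ with $W_0=0$, then $w=\sigma_kW$ solves a transport equation $\dot w=\{Q,w\}+bw$ with $b$ constant. So $w=0$, and $W=0$ by descending induction on $k$.

Conversely, let $Q$ be a complete vector field. Then $U_t$ is a smooth group with generator $\ad Q+K$, and $U_sNU_{-s}$ equals
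\[
e^{\kappa s}\bigl(\lambda\dv_{\varphi_s^*\eta}+\varphi_s^*\omega\bigr),\qquad
e^{-\kappa s}\,\overline{\varphi_s^*\omega},\qquad
\overline{\varphi_s^*\omega}
\]
for $\cD^1$, $\cS$ and $\cD$ respectively. The integrals $I_t=\int_0^tU_sNU_{-s}\,ds$ are therefore derivations of the same type as $N$. Derivations of this type lower the order and commute with one another, and $I_{t+s}=I_t+U_tI_sU_{-t}$. Hence $\exp(I_t)U_t$ is a smooth one-parameter group of automorphisms, and its derivative at $0$ is $C$.
\end{proof}

\end{document}
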